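\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The normal law for twisted duals of embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the number of vertices, the number of faces and the Euler genus are distributed over the twisted duals of an embedded graph. Each of the three is asymptotically normal along every sequence of connected embedded graphs whose number of edges tends to infinity. No other hypothesis is needed. If the standard deviation is $\sigma$, then the Wasserstein distance to the normal law is $O(\log^3(\sigma+2))$, whatever the size of the graph. We also obtain a local limit theorem, and strict log-concavity on an interval that carries almost all of the orbit. The key step is a reduction theorem: up to a small error, the number of circuits in a random state of any $4$-regular graph has the same distribution as in a minor whose size is polynomial in the expected number of circuits.
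\end{abstract}

\maketitle

\section{Introduction}

We regard the orbit of an embedded graph under the ribbon group action as a probability space, and we show that its basic topological parameters always follow the normal law. The result holds for all connected embedded graphs, with no condition on degrees, genus, girth or symmetry. It applies equally to the coefficients of the circuit partition polynomial of an arbitrary connected $4$-regular graph.

\medskip

Ellis-Monaghan and Moffatt introduced twisted duality in \cite{EM}. They showed that the twisted duals of $G$ are exactly the embedded graphs whose medial graphs are isomorphic, as abstract graphs, to that of $G$. In their closing section they asked how invariants such as the genus and the number of vertices vary over an orbit. Distributions of this kind have since been computed for many special families, and some of these families are known to be asymptotically normal (see Subsection~\ref{ss.history}). What happens for an arbitrary graph?

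Let $G$ be connected with $n$ edges, and let $H$ be obtained from $G$ by applying a uniformly random element of the ribbon group. Let $X$ be the number of vertices, the number of faces or the Euler genus of $H$, with mean $\mu$ and variance $\sigma^2$. In Theorem~\ref{t.main} we prove that:
\begin{itemize}
\item $\sigma^2$ is at least of order $\log n$;
\item $X$ is within Wasserstein distance $O(\log^3(\sigma+2))$ of the normal law with mean $\mu$ and variance $\sigma^2$;
\item each probability $\Prob(X=j)$ equals the normal density up to an error $O(\sigma^{-2}\log^7\sigma)$;
\item once $n$ is large, these probabilities are strictly log-concave for $|j-\mu|\le\sigma\sqrt{\tfrac12\log\sigma}$.
\end{itemize}
All of the constants are absolute. An integer-valued random variable stays a constant distance away from every nondegenerate normal law, so the second statement is optimal apart from the logarithm. For subgroups of the ribbon group the variance may remain bounded. We show that for the numbers of vertices and faces this is the only obstruction to normality. The same is true of the Euler genus of partial Petrials, and hence of the Euler-genus distributions of cubic graphs.

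\medskip

The difficulty is that the variance can be very small compared with the graph. For a typical medial graph the expected number of vertices of $H$ has order $\log n$, and vertices of $H$ of every degree up to order $n$ contribute to it. An error term that is a large power of $\log n$ then says nothing. We prove an estimate with an error of that form in Section~\ref{s.sums}, and the rest of the argument removes its dependence on $n$.

The removal rests on a bound for \emph{influences}. Once the edge sets of the circuits of a state are known and oriented, each circuit is a random Euler circuit of a digraph, and so is governed by a determinant. In Section~\ref{s.euler} we use an entropy identity to show that the biases of all the vertices in such an Euler circuit have a small sum. It follows that, when circuits are few, almost every vertex of the medial graph has almost no effect on the distribution of their number. In Section~\ref{s.minors} we split such vertices one at a time, until the size of the graph is polynomial in the expected number of circuits. Section~\ref{s.twisted} returns to twisted duals.

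\section{Twisted duals and states of medial graphs}\label{s.states}

We follow \cite{EM} for embedded graphs, medial graphs and the ribbon group $\fG^n$, where $\fG=\langle\delta,\tau\rangle\cong S_3$. We write $x\lesssim y$ if $x\le By$ for an absolute constant $B$. The letters $B$ and $\kappa$ denote positive absolute constants that may change from line to line, and $Z$ is a standard normal variable. The \emph{Wasserstein distance} $d_W(X,Y)$ is the supremum of $|\E\psi(X)-\E\psi(Y)|$ over all $1$-Lipschitz functions $\psi$.

\subsection{States}

Our $4$-regular graphs may have loops, multiple edges and \emph{free loops}, which are closed curves with no vertices. A \emph{vertex state} is one of the three ways of pairing the half-edges at a vertex. A \emph{graph state} $s$ is a choice of vertex state at every vertex. It decomposes the graph into closed curves, which we call \emph{circuits}, and $c(s)$ denotes their number.

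Fix the states at all vertices other than $v$. The trails that leave $v$ then join its four half-edges in pairs. We call this pairing $\pi_v$, and regard it as a vertex state. Two circuits pass through $v$ if the state at $v$ is $\pi_v$. Otherwise one circuit passes through $v$ twice.

The vertices of the medial graph $G_m$ are the edges of $G$, and the three states at each are the black split, the white split and the crossing. The black splits trace out the vertices of $G$, and the white splits trace out its faces. By \cite[Subsection 5.2]{EM}, applying an element of the ribbon group to $G$ permutes the three weights at each edge in the topological transition polynomial. Here $\delta$ exchanges the two splits, and $\tau$ exchanges the white split and the crossing. Taking all weights to be $0$ or $1$ gives the following.

\begin{proposition}[Ellis-Monaghan and Moffatt \cite{EM}]\label{p.em}
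Let $G$ be a connected embedded graph with $n\ge1$ edges, and let $H$ be its image under $(\xi_e)\in\fG^n$. Then $v(H)=c(s_1)$ and $f(H)=c(s_2)$ for two graph states $s_1,s_2$ of $G_m$. The pair $(s_1(e),s_2(e))$ depends only on $\xi_e$. As $\xi_e$ runs through $\fG$, it runs through the six ordered pairs of distinct vertex states.
\end{proposition}

The Euler genus of $H$ is $2+n-v(H)-f(H)$, so we need to treat both $c(s_1)$ and $c(s_1)+c(s_2)$.

\subsection{Systems and their minors}

\begin{definition}
A \emph{single system} is a $4$-regular graph $F$ with, at each vertex $v$, a set $\Omega_v$ of two or three vertex states. A \emph{double system} is a pair $F_1,F_2$ of $4$-regular graphs on the same vertex set, with the three states at each vertex labelled $1,2,3$ in each graph. In this case $\Omega_v$ consists of the six ordered pairs of distinct labels, whose coordinates give the states in $F_1$ and $F_2$.

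In either case we make independent uniform \emph{choices} $\omega_v\in\Omega_v$, and let $N$ be the total number of circuits. We write $\mu$ and $\sigma^2$ for its mean and variance, $n$ for the number of vertices, and $L=\log(n+2)$. A system is \emph{connected} if each of its graphs is connected.
\end{definition}

Fixing the choices at some vertices, and splitting those vertices accordingly, produces a system of the same kind, which we call a \emph{minor}. Free loops are retained, so the law of $N$ in the minor is the conditional law of $N$ in the original system.

Let $k_v$ be the number of circuits through $v$. Note that $N-k_v$ does not depend on $\omega_v$, and that changing one choice changes $N$ by at most $2$. In a double system we write $s_i$ for the state of $F_i$. Given $s_2$, the state $s_1$ is that of a single system with two states at each vertex.

The next lemma is a probabilistic form of the familiar positivity of the Martin polynomial (see \cite{LV}).

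\begin{lemma}\label{l.binomial}
In a connected single system with two states at each vertex, $N-1$ is binomial with parameters $M$ and $1/2$, for some random integer $M\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$ then $N=1$. Otherwise let $\Omega_v=\{\alpha,\beta\}$. If both splittings of $v$ are connected, then the law of $N$ is a mixture of two laws of the required form.

Suppose that $\alpha$ disconnects the graph. Its two strands then lie in different components. Eulerian graphs have no bridges, so the splitting by $\beta$ is connected. For all choices elsewhere, $\alpha$ gives exactly one more circuit than $\beta$. Thus $N$ is the count for $\beta$ plus an independent fair coin.
\end{proof}

\begin{corollary}\label{c.binomial}
In a connected system, let $N_1$ be $N$ if the system is single, and whichever of $c(s_1),c(s_2)$ has the larger mean if it is double. Then
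\[
\mu\le4\sigma^2+2\qquad\text{and}\qquad |\E e^{i\theta N}|\le\E|\cos(\theta/2)|^{N_1-1}.
\]
\end{corollary}

\begin{proof}
In a single system, discard a random state at each vertex that has three, and condition on the discarded states. In a double system, condition on the state of the other graph. Now $N-N_1$ is constant and Lemma~\ref{l.binomial} applies to $N_1$. Hence $\sigma^2\ge\E M/4=(\E N_1-1)/2$, and $\mu\le2\E N_1$. Also $|\E e^{i\theta N}|\le\E|\cos(\theta/2)|^M$, and $M\ge N_1-1$.
\end{proof}

\subsection{Some historical context}\label{ss.history}

Gross, Mansour and Tucker \cite{GMT1,GMT2} introduced polynomials that record the genus over the partial duals of a ribbon graph and over its other partial twualities. They are modelled on the genus distribution of an abstract graph, which Gross, Robbins and Tucker \cite{GRT} conjectured to be log-concave. Mohar \cite{Mo} disproved that conjecture. Arratia, Bollob\'as and Sorkin \cite{ABS} made a unimodality conjecture for interlace polynomials that includes the circuit partition polynomials of digraphs. Deng and Zhang \cite{DZ} recently disproved it for general graphs, without settling the case of circuit partitions.

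The closest earlier results are the central limit theorems for embedding distributions of Zhang, Peng and Chen \cite{ZPC}, Chen, Fang, Gao and Zhang \cite{CFGZ}, and Chen and Yang \cite{CY}. These treat linear families, tree-like and ring-like families, wheels and other structured sequences. Chmutov and Pittel \cite{CP} treat surfaces glued at random from polygons, where the graph itself is random. Logarithmic face counts in random embeddings are studied in \cite{CHMMS}.

Several of our tools have antecedents elsewhere. Bounding first-order correlations by exploring one circuit at a time follows the work of Aizenman, Kesten and Newman \cite{AKN} on percolation and of O'Donnell and Servedio \cite{OS} on decision trees. The Gaussian average in Lemma~\ref{l.explore} is the method of mixtures \cite{PKL}. Proposition~\ref{p.first} is a Lindeberg argument in the manner of Bolthausen \cite{Bo}, guided by Chatterjee's second order Poincar\'e inequality \cite{Ch}. The determinant in Lemma~\ref{l.bias} is that of the BEST theorem \cite{AB}. Entropy is used to bound gradients of harmonic functions in \cite{BDKY}, and sums of influences are bounded for regular branching programs, an acyclic analogue of our setting, in \cite{BRRY,LPV}.

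\section{Sums over circuits}\label{s.sums}

In this section we prove a normal approximation whose error depends on $n$. Throughout, we work in an arbitrary system with $n\ge1$.

\subsection{Exploring a circuit}

Let $a=(a_v)$ be a family of functions $a_v:\Omega_v\to\mathbb{R}$ with mean zero, and put $\|a\|^2=\sum_v\E a_v^2$. Define
\[
S=\sum_v a_v(\omega_v),\qquad S(C)=\sum_{v\in V(C)}a_v(\omega_v),
\]
where $V(C)$ is the set of vertices on the circuit $C$. For a random variable $X$, let
\[
W(X)=\sum_v\Var\big(\E(X\mid\omega_v)\big)=\sup_{\|a\|=1}\big(\E[XS]\big)^2 .
\]
A sum over $C$ always runs over the circuits of the random state.

\begin{lemma}\label{l.explore}
We have $\E\sum_C S(C)^2\lesssim L\|a\|^2$.
\end{lemma}

\begin{proof}
Assume that $\|a\|=1$, and put $m(C)=\sum_{v\in V(C)}\E a_v^2\le1$. Trace the circuit $C_e$ through an edge $e$, reading each choice when its vertex is first reached. The next vertex to be read is determined by the choices already read. Since $|\Omega_v|\le6$ we have $a_v^2\le6\E a_v^2$, so Hoeffding's lemma and optional stopping give
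\[
\E\exp\big(\lambda S(C_e)-3\lambda^2m(C_e)\big)\le1\qquad(\lambda\in\mathbb{R}).
\]
Averaging over a normal $\lambda$ with mean zero and variance $n/6$ yields
\[
\E\exp\left(\frac{S(C_e)^2}{12\,(m(C_e)+1/n)}\right)\le\sqrt{n+1}.
\]
There are at most $4n$ edges. By Jensen's inequality, $R=\max_eS(C_e)^2/(m(C_e)+1/n)$ therefore has $\E R\lesssim L$. Each vertex lies on at most four circuits, so $\sum_CS(C)^2\le8R$.
\end{proof}

We will often \emph{expose the choices in random order}, each time picking an unexposed vertex uniformly. When $m$ vertices remain, the next increment of the conditional mean of $X$ has conditional variance $W_m(X)/m$, where $W_m$ is computed in the current minor.

\begin{lemma}\label{l.poincare}
Let $X=\sum_C\varphi(C)$, where $\varphi(C)$ depends only on $C$ and the choices on $V(C)$. Then
\[
W(X)\lesssim L\,\E\sum_C\varphi(C)^2\qquad\text{and}\qquad\Var X\lesssim L^2\,\E\sum_C\varphi(C)^2 .
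\]
\end{lemma}

\begin{proof}
Whether a given closed trail $C$ is a circuit depends only on the choices on $V(C)$. Its contribution to $X$ is therefore uncorrelated with $a_v(\omega_v)$ for $v\notin V(C)$, and so $\E[XS]=\E\sum_C\varphi(C)S(C)$. The first bound follows from the Cauchy--Schwarz inequality and Lemma~\ref{l.explore}. For the second, expose the choices in random order and apply the first bound to each minor in $\Var X=\sum_{m=1}^n\E W_m(X)/m$.
\end{proof}

\begin{lemma}\label{l.exp}
There is an absolute $\kappa>0$ such that $\E e^{\lambda N}\le\exp(\lambda\mu+|\lambda|\mu/2)$ whenever $|\lambda|\le\kappa/L^2$. In particular, for each fixed $p\ge 1$, we have $(\E N^p)^{1/p}=O(\mu+L^2)$.
\end{lemma}

\begin{proof}
Expose the choices in random order, and let $\mu_m$ be the conditional mean of $N$ when $m$ vertices remain. The increment $\mu_{m-1}-\mu_m$ has modulus at most $2$. By Lemma~\ref{l.poincare} with $\varphi=1$, its conditional variance is at most $BL\mu_m/m$. For $|\lambda|\le1/2$, the conditional mean of $e^{\lambda\mu_{m-1}}$ is thus at most $\exp((\lambda+BL\lambda^2/m)\mu_m)$.

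Put $\lambda_0=\lambda$ and $\lambda_m=\lambda_{m-1}+BL\lambda_{m-1}^2/m$. If $\kappa$ is small, then $|\lambda_m-\lambda|\le|\lambda|/2$ for all $m\le n$, by induction. Since $\mu_0=N$, we obtain $\E e^{\lambda N}\le e^{\lambda_n\mu}$.
\end{proof}

\subsection{A first normal approximation}

The following lemma says that exposing a typical vertex hardly changes the variance.

\begin{lemma}\label{l.second}
We have $W\big((N-\mu)^2\big)\lesssim L^3\sigma^2$.
\end{lemma}

\begin{proof}
Let $\|a\|=1$ and $\Phi=\sum_CS(C)=\sum_vk_va_v$. Since $N-k_v$ is independent of $\omega_v$, we have $\E[Na_v]=\E[k_va_v]$ and $\E[N^2a_v]=\E[(2Nk_v-k_v^2)a_v]$. Hence
\[
\E[(N-\mu)^2S]=2\Cov(N,\Phi)-\sum_v\E[k_v^2a_v].
\]
Lemmas~\ref{l.explore} and~\ref{l.poincare} give $\Var\Phi\lesssim L^3$. It remains to show that the last sum is $O(\sigma)$.

In a single system $k_v^2=3k_v-2$, so the sum equals $3\E[NS]$, which has modulus at most $3\sigma$.

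In a double system write $k_v=k_{1,v}+k_{2,v}$, according to the graph. Then $k_v^2=3k_v-4+2k_{1,v}k_{2,v}$, and only the product needs attention. A function on $\Omega_v$ that depends only on the first coordinate, and also only on the second, is constant. By taking orthogonal complements we can therefore write $a=a'+a''$, where $\E(a'_v\mid s_2(v))=0$, $\E(a''_v\mid s_1(v))=0$ and $\|a'\|,\|a''\|\lesssim1$. Given $s_2$, the numbers $k_{2,v}$ are constants. So
\[
\Big|\sum_v\E[a'_vk_{1,v}k_{2,v}]\Big|=\Big|\E\Cov\Big(\sum_vk_{2,v}a'_v,\,N\;\Big|\;s_2\Big)\Big|\le2\|a'\|\sigma .
\]
The term with $a''$ is bounded in the same way.
\end{proof}

\begin{proposition}\label{p.first}
In every system, $d_W(N,\mu+\sigma Z)\lesssim L^3$.
\end{proposition}

\begin{proof}
Expose the choices in random order. Let $\mu_m$ and $w_m$ be the conditional mean and variance of $N$ when $m$ vertices remain. Put $\xi_m=\mu_{m-1}-\mu_m$, and let $\eta_m$ be the increment, in the same step, of the conditional mean of $(N-\mu_m)^2$. Both have conditional mean zero, and
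\[
w_{m-1}=w_m+\eta_m-\xi_m^2,\qquad|\xi_m|\le2,\qquad|\eta_m|\le4\sqrt{w_m}+4 .
\]
Let $\varepsilon=BL^4$ and $u_m=w_m+\varepsilon$, with $B$ so large that $|u_{m-1}-u_m|\le u_m/2$. Lemma~\ref{l.second}, applied to each minor, gives
\begin{equation}\label{e.eta}
\E\sum_m\eta_m^2/u_m\lesssim\sum_mL^3/m\lesssim\varepsilon .
\end{equation}
The inequality $\log u_{m-1}\le\log u_m+(\eta_m-\xi_m^2)/u_m$ gives
\begin{equation}\label{e.xi}
\E\sum_m\xi_m^2/u_m\le\log(1+\sigma^2/\varepsilon)\lesssim L .
\end{equation}

Let $\psi$ be $1$-Lipschitz, and put $h(x,u)=\E\psi(x+\sqrt u\,Z)$. Then $h_u=h_{xx}/2$ and $|\partial_x^kh|\lesssim u^{-(k-1)/2}$ for $1\le k\le4$. Expand $h(\mu_{m-1},u_{m-1})$ about $(\mu_m,u_m)$. The terms $h_x\xi_m$ and $h_u\eta_m$ have mean zero, and the terms $-h_u\xi_m^2$ and $h_{xx}\xi_m^2/2$ cancel. The remainder is at most a constant times
\[
\frac{\xi_m^2+|\xi_m\eta_m|}{u_m}+\frac{\eta_m^2}{u_m^{3/2}}\lesssim\sqrt\varepsilon\,\frac{\xi_m^2}{u_m}+\frac1{\sqrt\varepsilon}\,\frac{\eta_m^2}{u_m}.
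\]
Summing over $m$ and using \eqref{e.eta} and \eqref{e.xi}, we find that $|\E h(N,\varepsilon)-h(\mu,\sigma^2+\varepsilon)|\lesssim L\sqrt\varepsilon$. Removing $\varepsilon$ from either term changes it by at most $\sqrt\varepsilon$.
\end{proof}

\section{Euler circuits of digraphs}\label{s.euler}

In this section $D$ is a connected digraph with $m\ge1$ vertices, each of in-degree and out-degree two. Two states at each vertex $v$ pair incoming with outgoing half-edges. We label them by $x_v=\pm1$ and choose them uniformly and independently. Changing one state changes the number $c$ of circuits by exactly one. Define
\[
p=\Prob(c=1),\qquad\Lambda=\Lambda(D)=-\log p,\qquad b_v=\E(x_v\mid c=1).
\]
We call $b_v$ the \emph{bias} of $v$. Since $D$ has an Euler circuit, $\log2\le\Lambda\le m\log2$.

\subsection{The sum of the biases}

General inequalities for product measures bound $\sum_vb_v^2$ in terms of $\Lambda$, and so bound $\sum_v|b_v|$ by a multiple of $(m\Lambda)^{1/2}$. We need a smaller power of $m$. The improvement comes from writing each bias as a sum of products of two gradients.

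\begin{lemma}\label{l.bias}
There is an absolute constant $B_0$ such that $\sum_v|b_v|\le B_0\,m^{1/5}\Lambda^{4/5}$.
\end{lemma}

\begin{proof}
Cut one edge into an edge $e^-$ that has no head and an edge $e^+$ that has no tail. Let $\Pi(x)$ be the $0$--$1$ matrix, indexed by edges, that records which edge follows which. Then $\det(I-\Pi(x))$ is $1$ if $c=1$, and is $0$ otherwise.

Let $P=\E\Pi$. This is the transition matrix of the random walk on edges that leaves each vertex by a uniform outgoing edge. If $i_1,i_2$ enter $v$ and $o_1,o_2$ leave it, then with a suitable labelling
\[
\Pi(x)=P+\tfrac12\sum_vx_v(\one_{i_1}-\one_{i_2})(\one_{o_1}-\one_{o_2})^{T}.
\]
Each summand has rank at most one, so $\det(I-\Pi(x))$ is affine in each $x_v$. With $K=(I-P)^{-1}$ it follows that
\begin{equation}\label{e.det}
p=\det(I-P),\qquad b_v=-\tfrac12(\one_{o_1}-\one_{o_2})^{T}K(\one_{i_1}-\one_{i_2}).
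\end{equation}

List the uncut edges as $e_1,\dots,e_{2m-1}$. Let $K_j$ be the Green's function of the walk killed on $\{e_1,\dots,e_{j-1}\}$, set to zero in the rows and columns of these edges. Put $\Gamma_j=K_j(e_j,e_j)\ge1$. Taking Schur complements gives
\begin{equation}\label{e.schur}
K_j-K_{j+1}=\frac{K_j(\cdot,e_j)\,K_j(e_j,\cdot)}{\Gamma_j},\qquad\Lambda=\sum_j\log\Gamma_j .
\end{equation}
Here $K_1=K$. The last matrix $K_{2m}$ contributes nothing to \eqref{e.det}, because $e^+$ leaves no vertex, $e^-$ enters no vertex, and $K_{2m}(e^-,e^+)=0$.

Fix $j$, and write $y=e_j$, $\Gamma=\Gamma_j$, $f=K_j(\cdot,y)$ and $g=K_j(y,\cdot)$. At each vertex put
\[
\bar f=\frac{f(o_1)+f(o_2)}2,\quad\nabla f=f(o_1)-f(o_2),\quad\bar g=\frac{g(i_1)+g(i_2)}2,\quad\nabla g=g(i_1)-g(i_2).
\]
If the incoming edge $i$ is not killed then $f(i)=\one_y(i)+\bar f$, and if the outgoing edge $o$ is not killed then $g(o)=\one_y(o)+\bar g$. Both $f$ and $g$ vanish on killed edges, and $f(e^-)=g(e^+)=0$. Therefore, with $0\log0=0$,
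\begin{align*}
\sum_v\bar g\,\Big(\sum_{k=1}^2f(o_k)\log f(o_k)-2\bar f\log\bar f\Big)
&=\sum_e(g-\one_y)f\log f-\sum_eg\,(f-\one_y)\log(f-\one_y)\\
&=\Gamma(\Gamma-1)\log\frac{\Gamma}{\Gamma-1}=:\mathcal{E},
\end{align*}
since the terms with $e\ne y$ cancel. The inequality $(1+z)\log(1+z)+(1-z)\log(1-z)\ge z^2$ shows that the bracket on the left is at least $(\nabla f)^2/(4\bar f)$. Thus $\sum_v\bar g(\nabla f)^2/\bar f\le4\mathcal{E}$. Reversing all edges gives $\sum_v\bar f(\nabla g)^2/\bar g\le4\mathcal{E}$. We omit vertices with $\bar f\bar g=0$ from these sums, as $\nabla f\,\nabla g=0$ there. By the Cauchy--Schwarz inequality, $\sum_v|\nabla f\,\nabla g|\le4\mathcal{E}$.

Combining this with \eqref{e.det} and \eqref{e.schur}, we obtain
\[
\sum_v|b_v|\le2\sum_j(\Gamma_j-1)\log\frac{\Gamma_j}{\Gamma_j-1}\lesssim\sum_j(\log\Gamma_j)^{4/5}\le(2m)^{1/5}\Lambda^{4/5}.\qedhere
\]
\end{proof}

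\subsection{States with several circuits}

Let $q_D(t)=\E t^{c-1}$, so that $q_D(0)=p$ and $q_D(1)=1$. By definition $\Lambda=\log(q_D(1)/q_D(0))$. We now show that $\Lambda$ can already be detected at small values of $t$.

\begin{lemma}\label{l.small}
There are absolute constants $\kappa_0>0$ and $\ell$ such that, for $0<t\le1$,
\[
\log\frac{q_D(t)}{q_D(0)}\ge\kappa_0\,t^\ell\,\Lambda .
\]
\end{lemma}

\begin{proof}
Put $\phi(\Lambda,m)=\Lambda+\Lambda^{3/2}m^{-1/2}$ and $u=\Lambda/m$. We prove the stronger bound $\kappa_0t^\ell\phi(\Lambda,m)$ by induction on $m$. Fix $u_0\in(0,1/5)$ so small that
\[
B_0u^{4/5}\le\tfrac12\quad\text{and}\quad4B_0^2u^{8/5}\le u^{3/2}\qquad\text{for all }u\le u_0 .
\]

Suppose first that $u\ge u_0$. This includes the case $m=1$. Choose $\beta\in(0,1/2)$, depending only on $u_0$, such that $\sum_{j\le\beta m}\binom mj\le e^{u_0m/2}$ for all $m$. A state with $c$ circuits can be turned into an Euler circuit by $c-1$ changes, each at a vertex where two circuits meet. Hence $\Prob(c-1\le\beta m)\le pe^{u_0m/2}<1$, and some state has more than $\beta m$ circuits.

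Let $\ell=\lceil4/\beta\rceil$. As $D$ has $2m$ edges, more than $\beta m/2$ of these circuits have length at most $\ell$. Each contains a directed cycle. The cycles are edge-disjoint, so each meets at most $\ell$ others, and we can choose $\kappa m$ or more that are vertex-disjoint.

Now weight the states by $s^{c-1}$, where $0<s\le1$. Given the states off one of the chosen cycles, that cycle is a circuit with probability at least $(s/2)^\ell$. The chosen cycles do not cover all the edges, so $c-1$ is at least the number of them that are circuits. Therefore $s\,q_D'(s)/q_D(s)\ge\kappa m(s/2)^\ell$. Integrating gives $\log(q_D(t)/q_D(0))\gtrsim mt^\ell$. Since $\phi(\Lambda,m)\le2m$, the claim holds in this case for a suitable absolute $\kappa_0$.

Suppose now that $u<u_0$. By Lemma~\ref{l.bias}, some vertex has bias $b$ with $|b|\le B_0u^{4/5}\le1/2$. Both splittings $D_\pm$ of this vertex have Euler circuits, so they are connected and have $m-1$ vertices. Put $r_\pm=(1\pm b)/2=q_{D_\pm}(0)/(2p)$. Then
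\[
\frac{q_D(t)}{q_D(0)}=\sum_\pm r_\pm\frac{q_{D_\pm}(t)}{q_{D_\pm}(0)},\qquad
\sum_\pm r_\pm\Lambda(D_\pm)=\Lambda-\sum_\pm r_\pm\log(2r_\pm)\ge\Lambda-b^2 .
\]
The function $\phi$ is convex and increasing in its first variable. Jensen's inequality and the induction hypothesis therefore give $\log(q_D(t)/q_D(0))\ge\kappa_0t^\ell\phi(\Lambda-b^2,m-1)$. The derivative of $\phi(\cdot,m-1)$ is at most $2$ on $[0,\Lambda]$, so
\[
\phi(\Lambda-b^2,m-1)\ge\phi(\Lambda,m)+\tfrac12u^{3/2}-2b^2\ge\phi(\Lambda,m).\qedhere
\]
\end{proof}

\section{Influences and minors}\label{s.minors}

We now transfer the results on digraphs to arbitrary systems, and use them to discard most of the vertices.

\subsection{The digraph of a circuit}

Consider a single system, and orient each circuit independently at random. Two of the three states at any vertex are compatible with the resulting orientation. Call a vertex \emph{free} if one circuit passes through it twice and both compatible states belong to $\Omega_v$. For a circuit $C$ with at least one free vertex, let $D_C$ be the digraph obtained from $C$ by splitting all its vertices that are not free.

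Let $\mathcal{O}$ be the collection of oriented edge sets of the circuits. It determines $N$, the free vertices, the digraphs $D_C$, and the states at all vertices that are not free. All oriented states that give the same $\mathcal{O}$ are equally likely. So, given $\mathcal{O}$, the states at the free vertices of $C$ form a uniformly random Euler circuit of $D_C$.

Let $\Lambda^*$ be the largest of the numbers $\Lambda(D_C)$, or zero if there are none.

\begin{lemma}\label{l.lambda}
In a single system, $\E(\Lambda^*)^2\lesssim(\mu+L)^B$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and a direction on it. Orient the circuit $C$ through $e$ accordingly, and put $Y_e=q_{D_C}(t)/q_{D_C}(0)$, or $Y_e=1$ if $C$ has no free vertices. We claim that
\begin{equation}\label{e.count}
\E Y_e\le\E(1+2t)^N .
\end{equation}

Group the graph states into classes according to the oriented edge set $O$ of $C$ and the states away from the free vertices of $C$. If there are $m$ such vertices, then the class has $2^mq_{D_C}(0)$ members. The sum of $Y_e$ over the class is thus $\sum_{s'}t^{k(s')-1}$. Here $s'$ runs over all $2^m$ ways of reassigning compatible states at those vertices, and $k(s')$ is the number of circuits of $s'$ within $O$.

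For a given $s'$, a class in which it appears is determined by $O$. Moreover $O$ consists of the circuit of $s'$ through $e$, oriented along $e$, and some other circuits of $s'$, each with one of its two orientations. The total contribution of $s'$ is therefore at most $(1+2t)^{c(s')-1}$. This proves \eqref{e.count}.

Take $t=\kappa/L^2$ with $\kappa$ small. By Lemma~\ref{l.exp}, the right side of \eqref{e.count} is at most $e^\mu$. Summing over the $4n$ directed edges and using Lemma~\ref{l.small}, we get $\E\exp(\kappa_0t^\ell\Lambda^*)\le4ne^\mu$, which implies the result.
\end{proof}

\begin{definition}
The \emph{influence} of a vertex $v$ in a system is
\[
I_v=\max_{\alpha,\beta\in\Omega_v}\ \sum_{j\ge0}(1+j)^3\,\big|\Prob(N=j\mid\omega_v=\alpha)-\Prob(N=j\mid\omega_v=\beta)\big| .
\]
\end{definition}

\begin{proposition}\label{p.influence}
In every system, $\sum_vI_v\lesssim n^{1/5}(\mu+L)^B$.
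\end{proposition}

\begin{proof}
First let the system be single, and fix distinct $\alpha,\beta\in\Omega_v$. The variables $N_0=N-k_v+1$ and $\pi_v$ are independent of $\omega_v$, and $N=N_0+\one[\omega_v=\pi_v]$. It follows that
\[
\Prob(N=j\mid\omega_v=\alpha)-\Prob(N=j\mid\omega_v=\beta)=J(j-1)-J(j),
\]
where
\begin{align*}
J(j)&=\Prob(\pi_v=\alpha,\,N_0=j)-\Prob(\pi_v=\beta,\,N_0=j)\\
&=|\Omega_v|\,\big(\Prob(\omega_v=\beta,\,\pi_v=\alpha,\,N=j)-\Prob(\omega_v=\alpha,\,\pi_v=\beta,\,N=j)\big).
\end{align*}

If one circuit passes twice through $v$, then the two states compatible with its orientation are $\omega_v$ and $\pi_v$. So $\{\omega_v,\pi_v\}=\{\alpha,\beta\}$ holds exactly when $v$ is free with compatible states $\alpha$ and $\beta$, and this event is determined by $\mathcal{O}$. Let $b_v$ be the bias of $v$ in its digraph $D_C$ if $v$ is free, and zero otherwise. Conditioning on $\mathcal{O}$ gives $|J(j)|\le3\,\E\big[|b_v|\,\one[N=j]\big]$. By Lemma~\ref{l.bias},
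\[
\sum_vI_v\lesssim\E\Big[(1+N)^3\sum_v|b_v|\Big]\lesssim n^{1/5}\,\E\big[(1+N)^4(1+\Lambda^*)\big].
\]
The Cauchy--Schwarz inequality and Lemmas~\ref{l.exp} and~\ref{l.lambda} finish this case.

Now let the system be double. Given $s_2$, we obtain a single system on $F_1$. Add $c(s_2)$ free loops to it, so that its number of circuits is $N$, and call its influences $I_v(s_2)$. If $\alpha$ and $\beta$ have the same second coordinate $k$, then the sum in the definition of $I_v$ is at most $\E(I_v(s_2)\mid s_2(v)=k)\le3\,\E I_v(s_2)$. By the first case, Jensen's inequality and Lemma~\ref{l.exp},
\[
\sum_v\E I_v(s_2)\lesssim n^{1/5}\,\E\big(\E(N\mid s_2)+L\big)^B\lesssim n^{1/5}(\mu+L)^{2B}.
\]
The same holds with the two graphs exchanged. Any two elements of $\Omega_v$ are joined by at most three changes of one coordinate, and the result follows.
\end{proof}

\subsection{The reduction theorem}

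For random variables $N,N'$ with values in the nonnegative integers, put
\[
\rho(N,N')=\sum_{j\ge0}(1+j)^2\,|\Prob(N=j)-\Prob(N'=j)| .
\]
This distance bounds $d_W(N,N')$, the difference of the means, and the difference of the second moments.

\begin{theorem}\label{t.reduce}
There is an absolute constant $A$ such that every system has a minor with at most $(\mu+2)^A$ vertices whose number $N'$ of circuits satisfies $\rho(N,N')\le(\mu+2)^{-20}$.
\end{theorem}

\begin{proof}
We first reduce $n$ to $m_0=\lceil\sqrt n\,\rceil$. Expose the choices one at a time, always at a vertex of least influence in the current minor. When $m$ vertices remain, let $\mu_m$ be the conditional mean of $N$. Let $Y_m$ be the vector whose $j$th entry is $(1+j)^3$ times the conditional probability that $N=j$.

These vectors form a martingale. By Proposition~\ref{p.influence},
\[
\|Y_{m-1}-Y_m\|_2\le\min_vI_v\lesssim m^{-4/5}(\mu_m+L)^B .
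\]
Every moment of $\mu_m$ is at most the same moment of $N$. Orthogonality of the increments and Lemma~\ref{l.exp} therefore give
\[
\E\|Y_{m_0}-Y_n\|_2^2\lesssim(\mu+L)^{4B}\sum_{m>m_0}m^{-8/5}\lesssim(\mu+L)^{4B}n^{-3/10}.
\]
Since $\sum_j(1+j)^{-2}<\infty$, the Cauchy--Schwarz inequality bounds $\rho$ by a constant times $\|Y_{m_0}-Y_n\|_2$. So some minor with $m_0$ vertices has
\begin{equation}\label{e.round}
\rho(N,N')\lesssim(\mu+L)^{2B}n^{-3/20}.
\end{equation}

Repeat this step as long as more than $T=(\mu+2)^A$ vertices remain, where $\mu$ is the original mean. Let $n_0>n_1>\cdots$ be the successive sizes. Suppose that $A$ is large and that the current mean is at most $\mu+1$. Then $n_{i+1}\le n_i/2$, and by \eqref{e.round} step $i$ has error at most $n_i^{-1/10}$. These errors sum to at most $15\,T^{-1/10}\le(\mu+2)^{-20}$. In particular the mean does remain below $\mu+1$ throughout.
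\end{proof}

\subsection{Limit theorems for systems}

The reduction theorem replaces $\log n$ by $\log(\mu+2)$ in the estimates of Section~\ref{s.sums}.

\begin{theorem}\label{t.systems}
The following hold in every connected system, where $p_j=\Prob(N=j)$ and $\gamma$ is the density of $\mu+\sigma Z$.
\begin{enumerate}
\item $d_W(N,\mu+\sigma Z)\lesssim\log^3(\sigma+2)$.
\item If $\sigma\ge2$, then $|p_j-\gamma(j)|\lesssim\sigma^{-2}\log^7\sigma$ for every integer $j$.
\item If $\sigma$ exceeds an absolute constant, then $p_j^2>p_{j-1}p_{j+1}$ whenever $|j-\mu|\le\sigma\sqrt{\tfrac12\log\sigma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the minor from Theorem~\ref{t.reduce}, with mean $\mu'$ and variance $\sigma'^2$. Then $d_W(N,N')$, $|\mu-\mu'|$ and $|\sigma-\sigma'|$ are all at most $1$. Applying Proposition~\ref{p.first} and Lemma~\ref{l.poincare} to the minor gives
\begin{equation}\label{e.free}
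d_W(N,\mu+\sigma Z)\lesssim\log^3(\mu+2),\qquad\sigma^2\lesssim\mu\log^2(\mu+2).
\end{equation}
Since $\mu\le4\sigma^2+2$ by Corollary~\ref{c.binomial}, this proves (1).

Assume now that $\sigma\ge2$, so that $\mu\gtrsim\sigma^2/\log^2\sigma$. The variable $N_1$ in Corollary~\ref{c.binomial} counts the circuits of a single system, and its mean $\mu_1$ is at least $\mu/2$. Apply Theorem~\ref{t.reduce} to that system, and then apply Lemma~\ref{l.exp} with negative $\lambda$ to the resulting minor. We obtain
\[
\Prob\big(N_1\le(\mu_1-1)/4\big)\lesssim(\mu_1+2)^{-20}+\exp\big(-\kappa\mu_1/\log^2(\mu_1+2)\big)\lesssim\sigma^{-10}.
\]
As $|\cos(\theta/2)|\le e^{-\theta^2/8}$ on $[-\pi,\pi]$, Corollary~\ref{c.binomial} now gives $|\E e^{i\theta N}|\lesssim e^{-\mu\theta^2/64}+\sigma^{-10}$ on that interval.

Put $\theta_0=\sigma^{-1}\log^2\sigma$. For $\theta_0\le|\theta|\le\pi$ the last bound is $O(\sigma^{-10})$. For $|\theta|\le\theta_0$, part (1) shows that $\E e^{i\theta N}$ differs from $e^{i\theta\mu-\sigma^2\theta^2/2}$ by $O(|\theta|\log^3\sigma)$. The difference operator $\Delta$ in the variable $j$ multiplies Fourier transforms by a factor of modulus at most $|\theta|$. Fourier inversion therefore yields
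\begin{equation}\label{e.diff}
|\Delta^r(p-\gamma)(j)|\lesssim\theta_0^{r+2}\log^3\sigma+\sigma^{-10}\lesssim\frac{\log^{7+2r}\sigma}{\sigma^{r+2}}\qquad(r=0,1,2).
\end{equation}
The case $r=0$ is (2).

For (3) we use the identity
\[
p_j^2-p_{j-1}p_{j+1}=(p_j-p_{j-1})(p_{j+1}-p_j)-p_j(p_{j+1}-2p_j+p_{j-1}).
\]
By \eqref{e.diff} and the bounds $|\Delta^r\gamma|\lesssim\sigma^{-r-1}$, this differs from the same expression for $\gamma$ by $O(\sigma^{-5}\log^{11}\sigma)$. The expression for $\gamma$ equals $\gamma(j)^2(1-e^{-1/\sigma^2})$, which is at least $\kappa\sigma^{-9/2}$ in the stated range.
\end{proof}

\section{Limit laws for the ribbon group action}\label{s.twisted}

It remains to show that the variance is large whenever the whole ribbon group acts. We then read off the consequences for twisted duals and for the subgroups of $\fG$.

\subsection{Twisted duals}

\begin{proposition}\label{p.log}
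In a single system with all three states at every vertex, $\mu\gtrsim\log n$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. We may also assume that $\Prob(N\le n^{1/4})\ge1/2$, since otherwise $\mu\ge n^{1/4}/2$. Let $n^{-3/4}\le\epsilon\le(18n)^{-1/2}$, and let $U$ contain each vertex independently with probability $\epsilon$. Write $F_U$ for the minor obtained by exposing the states outside $U$.

Fix a graph state with at most $n^{1/4}$ circuits. Its circuits make $2n$ passes through vertices. Cut them into at most $3\epsilon n$ arcs, each with at most $\lceil1/\epsilon\rceil$ passes. Assign to each vertex the unordered pair of arcs that contain its two passes. There are at most $9\epsilon^2n^2$ possible assignments. By convexity, the number of pairs $\{v,w\}$ of vertices with the same assignment is at least
\[
\frac12\left(\frac1{9\epsilon^2}-n\right)\ge\frac1{36\epsilon^2}.
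\]
For each such pair, with probability at least $\kappa\epsilon^2$ the set $U$ meets its arcs in exactly $\{v,w\}$. The pairs for which this happens are disjoint. Each of them spans at least two edges of $F_U$, and so spans a cycle of length one or two.

Thus the largest number of vertex-disjoint cycles of length at most two in $F_U$ has mean at least $\kappa$. Given $F_U$, each such cycle is a circuit with probability at least $1/9$. So the expected number of circuits that meet $U$ in one or two vertices is bounded below by a positive absolute constant.

Now let $\epsilon$ run over the powers of two in its range, of which there are at least $\kappa\log n$. A circuit with $k$ vertices meets $U$ in one or two vertices with probability at most $(k\epsilon+k^2\epsilon^2)(1-\epsilon)^{k-2}$. The sum of these bounds over $\epsilon$ is $O(1)$, uniformly in $k$. Hence $\mu\gtrsim\log n$.
\end{proof}

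We can now state our main theorem. A \emph{random twisted dual} of $G$ is its image under a uniform element of $\fG^n$. Equivalently, it is a uniform element of the orbit of $G$ when the edges are labelled.

\begin{theorem}\label{t.main}
Let $G$ be a connected embedded graph with $n$ edges, where $n$ exceeds an absolute constant, and let $H$ be a random twisted dual of $G$. Let $X$ be the number of vertices, the number of faces or the Euler genus of $H$, with mean $\mu$ and variance $\sigma^2$. Then:
\begin{enumerate}
\item $\sigma^2\gtrsim\log n$;
\item $d_W(X,\mu+\sigma Z)\lesssim\log^3(\sigma+2)$;
\item for every integer $j$,
\[
\Prob(X=j)=\frac1{\sigma\sqrt{2\pi}}\,e^{-(j-\mu)^2/(2\sigma^2)}+O\left(\frac{\log^7\sigma}{\sigma^2}\right);
\]
\item $\Prob(X=j)^2>\Prob(X=j-1)\,\Prob(X=j+1)$ whenever $|j-\mu|\le\sigma\sqrt{\tfrac12\log\sigma}$.
\end{enumerate}
In particular, uniformly over all connected embedded graphs with $n$ edges,
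\[
d_W\left(\frac{X-\mu}\sigma,\,Z\right)\lesssim\frac{(\log\log n)^3}{\sqrt{\log n}} .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p.em}, each of $v(H)$ and $f(H)$ counts the circuits of the single system on $G_m$ with all three states allowed. Their sum counts the circuits of the double system with $F_1=F_2=G_m$, and the Euler genus is $2+n$ minus this sum. These systems are connected. Part (1) follows from Proposition~\ref{p.log} and Corollary~\ref{c.binomial}, and the other parts follow from Theorem~\ref{t.systems}.
\end{proof}

By Chebyshev's inequality, the interval in (4) contains all but a fraction $2/\log\sigma$ of the orbit.

For a $4$-regular graph $F$, the \emph{circuit partition polynomial} is $\sum_st^{c(s)}$, summed over all graph states. When $F=G_m$ it is the evaluation $Q(G;(\one,\one,\one),t)$ of the topological transition polynomial, which is constant on the orbit of $G$ \cite{EM}. The argument above gives the following.

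\begin{corollary}
The coefficients of the circuit partition polynomial are asymptotically normal, and satisfy a local limit theorem, along every sequence of connected $4$-regular graphs whose number of vertices tends to infinity.
\end{corollary}

\subsection{Subgroups of the ribbon group}

For a proper subgroup of $\fG$, the variance need not grow.

\begin{example}
Let $G$ be the orientable bouquet with $n\ge1$ pairwise interlaced loops. The number of vertices of $G^{\delta(A)}$ is the number of boundary components of the spanning subgraph with edge set $A$. This is one if $|A|$ is even and two if $|A|$ is odd. The variance over the partial duals is therefore $1/4$ for every $n$.
\end{example}

Bounded variance is the only way in which normality can fail for the following parameters.

\begin{theorem}\label{t.subgroups}
Let $\mathfrak{H}$ be a subgroup of $\fG$, and let $H$ be the image of a connected embedded graph $G$ under a uniform element of $\mathfrak{H}^{e(G)}$. Let $X$ be $v(H)$ or $f(H)$. If $\mathfrak{H}$ is $\langle\tau\rangle$ or $\langle\tau\delta\tau\rangle$, we also allow $X$ to be the Euler genus of $H$. Then the three conclusions of Theorem~\ref{t.systems} hold for $X$. Along any sequence of such graphs, $X$ is asymptotically normal if and only if its variance tends to infinity.
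\end{theorem}

\begin{proof}
By Proposition~\ref{p.em}, the state $s_1(e)$ is uniform on the orbit of the black split under $\mathfrak{H}$, and $s_2(e)$ is uniform on the orbit of the white split. So each of $v(H)$ and $f(H)$ is either constant or the number of circuits of a connected single system. The group $\langle\tau\rangle$ fixes $v(H)$, and $\langle\tau\delta\tau\rangle$ fixes $f(H)$, which deals with the Euler genus. Now apply Theorem~\ref{t.systems}.

If the variance is bounded along a subsequence, then the normalized variables are either undefined or supported on lattices whose spacing is bounded below. They cannot converge to a normal law.
\end{proof}

The \emph{Euler-genus distribution} of an abstract graph is the law of the Euler genus of a uniformly random signed rotation system.

\begin{corollary}
The Euler-genus distributions of a sequence of connected cubic graphs are asymptotically normal if and only if their variances tend to infinity.
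\end{corollary}

\begin{proof}
Each vertex of a cubic graph has two rotations, and a vertex flip exchanges them. So flips carry any rotation system to a fixed one, while permuting the assignments of signs. The Euler-genus distribution is therefore that of a random partial Petrial of any one embedding.
\end{proof}

\section{Further directions}

We close by recording what our results leave open.

\begin{enumerate}
\item We have not treated the Euler genus over the partial duals or the partial trialities. For these subgroups $s_1$ determines $s_2$, so the conditioning used for double systems is not available. Is the genus of a random partial dual asymptotically normal whenever its variance tends to infinity?

\item The same question arises for the classical genus distribution of a graph in orientable surfaces. A change of rotation involves at least three strands, and we know of no analogue of \eqref{e.det} for it.

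\item Can the factor $\log^3(\sigma+2)$ in Theorem~\ref{t.systems} be replaced by a constant?

\item Theorem~\ref{t.main} gives log-concavity near the mean, but says little about the extreme tails. Are the coefficients of the circuit partition polynomial of every sufficiently large connected $4$-regular graph unimodal?

\item Our choices are uniform. It would be interesting to allow arbitrary nonnegative weights in the transition polynomial, with constants that do not depend on the weights. This would include the number of cycles in any product of independent random transpositions, each applied with its own probability.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, \emph{Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation}, Comm. Math. Phys. \textbf{111} (1987), 505--531.

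\bibitem{ABS} R. Arratia, B. Bollob\'as and G. B. Sorkin, \emph{The interlace polynomial of a graph}, J. Combin. Theory Ser. B \textbf{92} (2004), 199--233.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015), 2332--2373.

\bibitem{Bo} E. Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab. \textbf{10} (1982), 672--688.

\bibitem{BRRY} M. Braverman, A. Rao, R. Raz and A. Yehudayoff, \emph{Pseudorandom generators for regular branching programs}, SIAM J. Comput. \textbf{43} (2014), 973--986.

\bibitem{CHMMS} J. Campion Loth, K. Halasz, T. Masa\v{r}\'ik, B. Mohar and R. \v{S}\'amal, \emph{Random embeddings of graphs: the expected number of faces in most graphs is logarithmic}, arXiv:2211.01032.

\bibitem{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

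\bibitem{CFGZ} Y. Chen, W. Fang, Z. Gao and J. Zhang, \emph{Asymptotic normality of embedding distributions of some families of graphs}, arXiv:2507.15751.

\bibitem{CY} Y. Chen and Y. Yang, \emph{On the asymptotic normality and unimodality of genus distributions of wheels}, arXiv:2608.05584.

\bibitem{CP} S. Chmutov and B. Pittel, \emph{On a surface formed by randomly gluing together polygonal discs}, Adv. in Appl. Math. \textbf{73} (2016), 23--42.

\bibitem{DZ} Q. Deng and C. Zhang, \emph{A counterexample to the unimodality of the shifted vertex-nullity interlace polynomial}, arXiv:2612.05747.

\bibitem{EM} J. A. Ellis-Monaghan and I. Moffatt, \emph{Twisted duality for embedded graphs}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1529--1569.

\bibitem{GMT1} J. L. Gross, T. Mansour and T. W. Tucker, \emph{Partial duality for ribbon graphs, I: Distributions}, European J. Combin. \textbf{86} (2020), 103084.

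\bibitem{GMT2} J. L. Gross, T. Mansour and T. W. Tucker, \emph{Partial duality for ribbon graphs, II: Partial-twuality polynomials and monodromy computations}, European J. Combin. \textbf{95} (2021), 103329.

\bibitem{GRT} J. L. Gross, D. P. Robbins and T. W. Tucker, \emph{Genus distributions for bouquets of circles}, J. Combin. Theory Ser. B \textbf{47} (1989), 292--306.

\bibitem{LV} M. Las Vergnas, \emph{Le polyn\^ome de Martin d'un graphe eul\'erien}, Ann. Discrete Math. \textbf{17} (1983), 397--411.

\bibitem{LPV} C. H. Lee, E. Pyne and S. Vadhan, \emph{Fourier growth of regular branching programs}, Proceedings of APPROX/RANDOM 2022.

\bibitem{Mo} B. Mohar, \emph{Strong log-convexity of genus sequences}, arXiv:2405.10854.

\bibitem{OS} R. O'Donnell and R. A. Servedio, \emph{Learning monotone decision trees in polynomial time}, SIAM J. Comput. \textbf{37} (2007), 827--844.

\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, \emph{Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws}, Ann. Probab. \textbf{32} (2004), 1902--1933.

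\bibitem{ZPC} J. Zhang, X. Peng and Y. Chen, \emph{Limits for embedding distributions}, arXiv:1908.11539.

\end{thebibliography}

\end{document}
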